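\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep, topsep=3pt}

\newcommand{\adj}{\curvearrowright}
\newcommand{\sm}{\setminus}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the characterizations\\ of Burling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Burling graphs are the induced subgraphs of the graphs in a classical
  triangle-free sequence of unbounded chromatic number. Pournajafi and
  Trotignon described them in five other ways: by trees, by axioms, by
  frames, by line segments and by boxes.

  We give a short self-contained proof of these equivalences. It rests
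  on one way of splitting an abstract Burling graph at a vertex. This
  splitting yields an embedding in the Burling sequence directly, and
  also one family of rectangles that provides all three geometrical
  representations. The definition for line segments needs two
  corrections, and we prove that the statement is false without them.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We work with oriented graphs,
and statements on non-oriented graphs are obtained by forgetting the
orientation. The \emph{intersection graph} of a family of sets has the
sets as vertices, two of them being adjacent when they have a common
point.

\subsection*{Burling graphs}

Burling~\cite{Burling} constructed triangle-free intersection graphs
$G_1, G_2, \dots$ of axis-parallel boxes in $\mathbb R^3$ whose
chromatic number tends to infinity. Their induced subgraphs are the
\emph{Burling graphs}. Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter
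and Walczak represented the same graphs by line
segments~\cite{PawlikSeg} and by many other plane
shapes~\cite{PawlikGen}, among them \emph{frames}, the boundaries of
axis-parallel rectangles. Frame representations under additional
constraints were then studied by Krawczyk, Pawlik and
Walczak~\cite{KPW} and by Chalopin, Esperet, Li and Ossona de
Mendez~\cite{CELO}.

\subsection*{The characterizations}

Pournajafi and Trotignon~\cite{PT1} turned these representations into
characterizations and added two combinatorial ones. The following
statement gathers their Theorems~4.9, 5.7, 6.6, 6.12 and~6.15. All terms
are defined in the next sections.

\begin{theorem}\label{thm:main}
  The following six classes are equal, both for oriented and for
  non-oriented graphs: Burling graphs, derived graphs, abstract Burling
  graphs, strict frame graphs, strict line segment graphs, and strict
  box graphs.
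\end{theorem}

One of these classes calls for a warning. With the definition printed in
the arXiv version of~\cite{PT1}, every strict line segment graph is
bipartite, so that this part of the theorem is false as stated there. We
make two corrections, and show in Lemma~\ref{l:printed} that neither can
be omitted. Both agree with the conventions of a later paper of
Pournajafi~\cite{P}. The other five classes are exactly those
of~\cite{PT1}.

The heart of the theorem is that an abstract Burling graph occurs in
some $G_k$. In~\cite{PT1}, one first builds a tree from the axioms, then
normalizes it by four transformations, and finally embeds it, through a
case analysis, in a tree associated with $G_k$. We know of no other
proof; the later works~\cite{P,RW} quote the result. As for the
existence of strict representations by frames and segments, it is
obtained in~\cite{PT1} by asking the reader to inspect the constructions
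of~\cite{PawlikGen,PawlikSeg}. Pournajafi~\cite{P} carries out such a
verification for general shapes, and Rz\k{a}\.zewski and
Walczak~\cite{RW} give an algorithm that builds frames from the axioms.

\subsection*{One decomposition}

We show that an abstract Burling graph splits into a vertex $x$, the
part lying inside $x$, and the rest, with no relation between the last
two parts (Lemma~\ref{l:split}). Adding $x$ to the rest, and then
filling $x$, are the two things that a step of Burling's construction
can do. So a short induction, with no tree in it, places every abstract
Burling graph on $n$ vertices in $G_{n+1}$. The same splitting produces
rectangles whose boundaries form a strict set of frames and whose
diagonals form a strict set of segments. It also produces the third
coordinates of the boxes.

Several ingredients come from earlier work. The easy inclusions
(Lemmas~\ref{l:BD}, \ref{l:DA}, \ref{l:pairs} and~\ref{l:GA}) and the
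passage from boxes to frames follow~\cite{PT1}; as in~\cite{P}, we treat
frames and segments together. The probes of Section~\ref{sec:geom} are
those of~\cite{PawlikGen,PawlikSeg}. The closest relatives of
Lemma~\ref{l:split} that we know are the sequential graphs
of~\cite{PT2}, where a whole top layer of a derived graph is removed,
and the joins of Burling sets in~\cite{RW}. Breaking Burling's step into
smaller operations is an idea used by Davies~\cite{Davies} and by
Abrishami et al.~\cite{ABD}. Our contribution is to get a one-vertex
splitting straight from the axioms, and to deduce from it all the
inclusions that require a construction from a Burling set. No result of
these papers is assumed.

\subsection*{Sum up}

Sections~\ref{sec:derived} and~\ref{sec:abstract} prove the inclusions
\[
  \text{Burling}\ \subseteq\ \text{derived}\ \subseteq\
  \text{abstract}\ \subseteq\ \text{Burling}.
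\]
Section~\ref{sec:geom} identifies the three geometrical classes with the
class of abstract Burling graphs. Theorem~\ref{thm:main} is the
conjunction of Theorems~\ref{thm:comb}, \ref{thm:plane}
and~\ref{thm:box}.

\section{Notation}

Classes of graphs are closed under isomorphism. In each of the six
classes, the non-oriented members are the underlying graphs of the
oriented ones, so we only consider the latter.

\subsection*{Notation for trees}

In a rooted tree, a \emph{branch} is a path in which every vertex but
the first is a child of the previous one. It is \emph{principal} if it
goes from the root to a leaf. We identify a branch with its vertex set.
The \emph{depth} of a vertex is its distance to the root.

\subsection*{Notation for binary relations}

We consider sets with two relations $\prec$ and $\adj$, the first being
a strict partial order. Two elements $x,y$ are \emph{comparable} if
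$x\prec y$ or $y\prec x$, \emph{adjacent} if $x\adj y$ or $y\adj x$, and
\emph{related} if they are comparable or adjacent. When $x\adj y$, we
call $x$ an \emph{in-neighbor} of $y$, and $y$ an \emph{out-neighbor} of
$x$. A relation is \emph{acyclic} if it has no directed cycle, including
cycles of length one or two.

\section{Derived graphs}\label{sec:derived}

\subsection*{The Burling sequence}

The graph $G_k$ comes with a non-empty family $\cS_k$ of sets of
vertices, which we call \emph{special}. The graph $G_1$ has one vertex,
and $\cS_1=\{V(G_1)\}$. The graph $G_{k+1}$ consists of:
\begin{enumerate}[label=(\roman*)]
\item a \emph{main copy} of $G_k$;
\item for each special set $P$ of the main copy, a further copy $G_P$ of
  $G_k$, whose family of special sets is denoted by $\cS_P$;
\item for each such $P$ and each $Q\in\cS_P$, a vertex $v_{P,Q}$ with an
  arc to every vertex of $Q$.
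\end{enumerate}
The special sets of $G_{k+1}$ are all the sets $P\cup Q$ and
$P\cup\{v_{P,Q}\}$. A \emph{Burling graph} is an induced subgraph of
some $G_k$.

\subsection*{Burling trees}

A \emph{Burling tree} is a rooted tree with the following data. Each
vertex that is not a leaf has a distinguished child, its
\emph{last-born}. Each vertex $v$ has a set $c(v)$, which is empty if
$v$ is the root or a last-born, and otherwise is either empty or a
branch starting at the last-born of the parent of $v$. The graph
\emph{fully derived} from the tree has the same vertices, and an arc
$uv$ whenever $v\in c(u)$. Induced subgraphs of fully derived graphs are
called \emph{derived graphs}.

\begin{lemma}\label{l:BD}
  Each $G_k$ is fully derived from a Burling tree whose principal
  branches are the special sets. Hence every Burling graph is a derived
  graph.
\end{lemma}

\begin{proof}
  This is clear for $k=1$. Given such a tree for $G_k$, take a copy of
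  it for the main copy and one for each $G_P$. The leaf that ends the
  principal branch $P$ receives as children the root of the tree of
  $G_P$, which is its last-born, and the vertices $v_{P,Q}$ for
  $Q\in\cS_P$. Set $c(v_{P,Q})=Q$. This Burling tree has the required
  properties for $G_{k+1}$.
\end{proof}

\section{Abstract Burling graphs}\label{sec:abstract}

\begin{definition}
  A \emph{Burling set} is a finite set $S$ with a strict partial order
  $\prec$ and an acyclic relation $\adj$ such that:
  \begin{enumerate}[label=\textup{(A\arabic*)}, leftmargin=3.2em]
  \item if $x\prec y$, $x\prec z$ and $y\neq z$, then $y$ and $z$ are
    comparable;
  \item if $x\adj y$, $x\adj z$ and $y\neq z$, then $y$ and $z$ are
    comparable;
  \item if $x\adj y$ and $x\prec z$, then $y\prec z$;
  \item if $x\adj y$ and $y\prec z$, then $x\adj z$ or $x\prec z$.
  \end{enumerate}
  The oriented graph $(S,\adj)$ is then an \emph{abstract Burling
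    graph}.
\end{definition}

The condition $y\neq z$ is implicit in~\cite{PT1}. We allow $S$ to be
empty. Every subset of a Burling set is a Burling set for the induced
relations.

\begin{lemma}\label{l:DA}
  Every derived graph is an abstract Burling graph.
\end{lemma}

\begin{proof}
  It is enough to treat the graph fully derived from a Burling tree. Let
  $x\prec y$ mean that $x$ is a proper descendant of $y$, and let
  $x\adj y$ mean $y\in c(x)$. Axioms (A1) and (A2) hold because distinct
  vertices of a branch are comparable. If $x\adj y$, then the branch
  from the root to $y$ consists of the proper ancestors of $x$ followed
  by a non-empty part of $c(x)$. This gives (A3) and (A4). It also shows
  that $y$ is at least as deep as $x$, with equality only if $y$ is a
  last-born. As a last-born has no out-neighbor, $\adj$ is acyclic.
\end{proof}

\subsection*{Splitting a Burling set}

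A \emph{tower} of a Burling set is either the empty set or a set of the
form $\{u\}\cup\{y: u\prec y\}$.

\begin{lemma}\label{l:split}
  Every non-empty Burling set $S$ is the disjoint union of a singleton
  $\{x\}$ and two possibly empty sets $D$ and $R$ such that:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item no element of $D$ is related to an element of $R$;
  \item the relations involving $x$ are exactly $d\prec x$ for $d\in D$,
    and $x\adj y$ for $y\in N$, where $N$ is a tower of $R$.
  \end{enumerate}
  Consequently, the towers of $S$ are the towers of $R$ and the sets
  $C\cup\{x\}$ where $C$ is a tower of $D$.
\end{lemma}

\begin{proof}
  Since $\adj$ is acyclic, some $\prec$-maximal element $x$ has no
  $\prec$-maximal in-neighbor. Then $x$ has no in-neighbor at all,
  because $y\adj x$ and $y\prec z$ would give $x\prec z$ by (A3). Let
  $D=\{d: d\prec x\}$ and $R=S\sm(D\cup\{x\})$.

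  For (i), let $y\neq x$ be related to some $d\in D$. We claim that
  $y\prec x$. If $y\prec d$, this is transitivity. If $d\prec y$, it
  follows from (A1) and the maximality of $x$. If $d\adj y$, it is (A3).
  If $y\adj d$, it follows from (A4), since $x$ has no in-neighbor.

  For (ii), let $N=\{y: x\adj y\}$. By (A4), $x\adj d\prec x$ is
  impossible, so $N\subseteq R$. By (A2), $N$ is a chain. By (A4) and
  the maximality of $x$, if $y\in N$ and $y\prec z$, then $z\in N$. So
  $N$ is a tower of $R$.
\end{proof}

From now on, whenever we \emph{split} a Burling set, the letters $x$,
$D$, $R$ and $N$ have the meaning given by this lemma.

\subsection*{Equality of the three combinatorial classes}

An \emph{embedding} of a Burling set $S$ in $G_k$ is an isomorphism from
$(S,\adj)$ to an induced subgraph of $G_k$. The \emph{trace} of a set of
vertices of $G_k$ is the set of elements of $S$ that are mapped into it.
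An embedding is \emph{good} if every tower is the trace of a special
set.

\begin{lemma}\label{l:embed}
  Every Burling set with fewer than $k$ elements has a good embedding in
  $G_k$.
\end{lemma}

\begin{proof}
  The empty set has a good embedding in every $G_k$, which settles
  $k=1$. Assume the lemma for $k$, and split a non-empty Burling set $S$
  with at most $k$ elements. We embed $S$ in $G_{k+1}$.

  \emph{Case 1: $D=\varnothing$.} Choose any $P$ and a good embedding of
  $R$ in $G_P$. Some $Q\in\cS_P$ has trace $N$, and mapping $x$ to
  $v_{P,Q}$ gives an embedding of $S$. The towers of $R$ are traces of
  sets $P\cup Q'$ with $Q'\in\cS_P$. The only other tower, $\{x\}$, is
  the trace of $P\cup\{v_{P,Q}\}$.

  \emph{Case 2: $D\neq\varnothing$.} Both $R\cup\{x\}$ and $D$ have
  fewer than $k$ elements. Take a good embedding of $R\cup\{x\}$ in the
  main copy, where the tower $\{x\}$ is the trace of some special set
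  $P$. Then take a good embedding of $D$ in $G_P$. No arc joins
  $R\cup\{x\}$ to $D$, and none joins the main copy to $G_P$, so we have
  an embedding of $S$. A tower of $R$ is the trace of a special set $P'$
  of the main copy, hence of any $P'\cup\{v_{P',Q}\}$. A tower $C$ of
  $D$ is the trace of some $Q\in\cS_P$, and then $C\cup\{x\}$ is the
  trace of $P\cup Q$.
\end{proof}

\begin{theorem}\label{thm:comb}
  Burling graphs, derived graphs and abstract Burling graphs form the
  same class. Its members on $n$ vertices are induced subgraphs of
  $G_{n+1}$.
\end{theorem}

\begin{proof}
  Combine Lemmas~\ref{l:BD}, \ref{l:DA} and~\ref{l:embed}.
\end{proof}

\section{Burling graphs as intersection graphs}\label{sec:geom}

\subsection*{Strict sets of frames and of line segments}

Rectangles are closed, axis-parallel and have non-empty interior.
Segments are closed and have finite positive slope. For a rectangle,
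frame or segment $a$, let $X(a)=[\ell(a),r(a)]$ and $Y(a)$ be its
projections on the two axes, and let $h(a)$ be the length of $Y(a)$.

The \emph{territory} $T(a)$ of a frame is the rectangle that it bounds.
The territory of a segment is the triangle formed by the points of
$X(a)\times Y(a)$ lying on or above $a$. We say that $a$ is
\emph{inside} $b$ if $a\neq b$ and $a\subseteq T(b)$. A frame $a$
\emph{enters} a frame $b$ if the left side of $a$ lies in the interior
of $T(b)$ and $r(a)>r(b)$. A segment $a$ \emph{enters} a segment $b$ if
they intersect and $a$ has the smaller slope.

\begin{definition}\label{d:strict}
  A finite set of frames, or of segments, is \emph{strict} if:
  \begin{enumerate}[label=\textup{(S\arabic*)}, leftmargin=3.2em]
  \item no three members pairwise intersect;
  \item if two members $a,b$ intersect, then $T(a)\cap T(b)$ contains no
    member;
  \item if $a$ and $b$ are disjoint and $a$ is inside $b$, then every
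    member that intersects both enters both;
  \end{enumerate}
  and moreover, in the case of frames:
  \begin{enumerate}[label=\textup{(F\arabic*)}, leftmargin=3.2em]
  \item no corner of a frame lies on another frame;
  \item no left side of a frame meets another frame;
  \item a right side that meets another frame meets its top and its
    bottom;
  \end{enumerate}
  and in the case of segments:
  \begin{enumerate}[label=\textup{(L\arabic*)}, leftmargin=3.2em]
  \item no end of a segment lies on another segment;
  \item if $a$ and $b$ are disjoint and $a$ meets $T(b)$, then $a$ is
    inside $b$ and $Y(a)\subsetneq Y(b)$;
  \item if $a$ enters $b$, then $Y(a)\subsetneq Y(b)$,
    $\ell(b)\leq\ell(a)$ and $r(b)<r(a)$.
  \end{enumerate}
\end{definition}

\emph{Strict frame graphs} and \emph{strict line segment graphs} are the
intersection graphs of strict sets of frames and of segments, with an
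arc $ab$ when $a$ enters $b$. By Lemma~\ref{l:pairs} below, this orients
every edge.

For segments, the printed Definition~6.7 of~\cite{PT1} differs from ours
in two places. Its territories extend infinitely far to the left, and
its version of (L3) requires $X(b)\subsetneq X(a)$, that is,
$\ell(a)\leq\ell(b)$ instead of $\ell(b)\leq\ell(a)$. The next lemma
only serves to justify our changes. Note that $G_3$ is not bipartite:
each copy $G_P$ forms a cycle of length five with its two vertices
$v_{P,Q}$.

\begin{lemma}\label{l:printed}
  If one or both of these two features are put back in
  Definition~\ref{d:strict}, then every strict line segment graph is
  bipartite.
\end{lemma}

\begin{proof}
  Intersecting segments have different slopes by (L1), so every edge is
  oriented, and it suffices to exclude directed paths with two arcs.
  Suppose that $a$ enters $b$ and $b$ enters $c$. Then
  $Y(a)\subseteq Y(c)$, and $a$ and $c$ are disjoint by (S1). With the
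  printed (L3) we have $X(c)\subseteq X(a)$, so $a$ traverses the
  rectangle $X(c)\times Y(c)$ from left to right and meets its diagonal
  $c$, a contradiction. With unbounded territories, a horizontal line
  through $a$ shows that one of $a,c$ meets the territory of the other.
  By (L2) and (S3), $b$ enters $a$, again a contradiction.
\end{proof}

\subsection*{From strict sets to Burling sets}

\begin{lemma}\label{l:pairs}
  Let $a$ and $b$ be distinct members of a strict set.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item They intersect if and only if one enters the other. If $a$
    enters $b$, then $h(a)<h(b)$, $r(a)>r(b)$, and the lower left corner
    of $T(a)$ is in $T(b)$.
  \item If $a$ is inside $b$, then they are disjoint, $h(a)<h(b)$ and
    $T(a)\subseteq T(b)$.
  \item If $T(a)$ meets $T(b)$, then one of $a,b$ enters the other or is
    inside it.
  \end{enumerate}
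\end{lemma}

\begin{proof}
  (i) Suppose that two frames intersect. By (F1), a vertical side of one
  of them, say $b$, meets the other one, $a$. By (F2) and (F3), this is
  the right side, and it meets the top and the bottom of $a$. By (F1),
  $Y(a)$ lies in the interior of $Y(b)$ and $\ell(a)<r(b)<r(a)$. By
  (F2), $\ell(b)<\ell(a)$. So $a$ enters $b$, and the other claims for
  frames are immediate. Intersecting segments have different slopes by
  (L1). If $a$ enters $b$, then the lower end of $a$ is above the line
  supporting $b$, and (L3) gives the claims.

  (ii) By (i), neither of two intersecting members is inside the other:
  one reaches further right and the other is taller. So $a$ and $b$ are
  disjoint. Then $h(a)<h(b)$ is clear for frames and follows from (L2)
  for segments. The inclusion holds by the shape of the territories.

  (iii) By (i), we may assume that $a$ and $b$ are disjoint. Move a
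  point of $T(a)\cap T(b)$ to the right for as long as it stays in this
  set. It stops on one of the two members, say $a$, so $a$ meets $T(b)$.
  Hence $a$ is inside $b$, by connectedness for frames and by (L2) for
  segments.
\end{proof}

\begin{lemma}\label{l:GA}
  A strict set is a Burling set, where $\prec$ means ``is inside'' and
  $\adj$ means ``enters''.
\end{lemma}

\begin{proof}
  We use Lemma~\ref{l:pairs} throughout. Both relations increase $h$,
  and $\prec$ is transitive, so only the axioms remain. Note that two
  disjoint members whose territories meet are comparable.

  (A1) and (A2). If $a$ is inside two members, then their territories
  meet and they are disjoint by (S2). If $a$ enters two members, then
  their territories share the lower left corner of $T(a)$ and they are
  disjoint by (S1).

  (A3). Let $a\adj b$ and $a\prec c$. Since $b$ does not enter $a$, it
  is disjoint from $c$ by (S3). Both $T(b)$ and $T(c)$ contain
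  $a\cap b$, so $b$ and $c$ are comparable. As $c\prec b$ would give
  $a\prec b$, we have $b\prec c$.

  (A4). Let $a\adj b\prec c$. Both $T(a)$ and $T(c)$ contain $a\cap b$,
  and $h(a)<h(c)$. So $a\adj c$ or $a\prec c$.
\end{proof}

\subsection*{From Burling sets to strict sets}

A \emph{drawing} of a Burling set assigns a rectangle $B_y$ to each
element $y$, subject to the three rules below. Here $\Delta_y$ is the
open triangle formed by the interior points of $B_y$ that lie strictly
above its diagonal of positive slope.
\begin{enumerate}[label=\textup{(D\arabic*)}, leftmargin=3.2em]
\item If $y\prec z$, then $B_y\subseteq\Delta_z$.
\item If $y\adj z$, then the left side of $B_y$ lies in $\Delta_z$ and
  $r(B_y)>r(B_z)$.
\item If $y$ and $z$ are distinct and not related, then
  $B_y\cap B_z=\varnothing$.
\end{enumerate}
A \emph{probe} for a tower $C$ is a half-strip
$[\alpha,\infty)\times[\beta,\gamma]$, with $\beta<\gamma$, that has its
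left side in $\Delta_y$ for all $y\in C$ and is disjoint from $B_y$ for
all $y\notin C$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[xscale=.85, yscale=.75]
    \draw (0,0) rectangle (4,6);
    \draw[gray] (0,0) -- (4,6);
    \node at (3.3,.6) {$B_y$};
    \draw[dashed] (12,2) -- (.8,2) -- (.8,3.2) -- (12,3.2);
    \node at (8.5,2.6) {new probe for $N$};
    \draw[thick] (.8,4.4) rectangle (11,5.6);
    \draw[gray] (.8,4.4) -- (11,5.6);
    \node at (10.3,4.8) {$B_x$};
    \draw[dotted, thick] (4.6,-.2) -- (4.6,6.4);
    \node[right] at (4.6,.6) {$L$};
    \draw[fill=gray!40] (5,5.15) rectangle (6.2,5.5);
    \node[above] at (5.6,5.6) {$W$};
  \end{tikzpicture}
  \caption{The proof of Lemma~\ref{l:draw}, with $N=\{y\}$. The set $D$
    is drawn in $W$.}
  \label{f:draw}
\end{figure}

\begin{lemma}\label{l:draw}
  Every Burling set has a drawing with pairwise disjoint probes, one for
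  each tower.
\end{lemma}

\begin{proof}
  We use induction. For the empty set, take any half-strip as the probe.
  Otherwise, split the set and take a drawing of $R$ with its probes.
  Cut the probe for $N$ into three horizontal parts. Keep the bottom one
  as the probe for $N$, and call the top one $\Pi$. Let $L$ be a
  vertical line strictly to the right of all rectangles of $R$ and of
  the left side of $\Pi$. Let $B_x$ be obtained by truncating $\Pi$
  somewhere to the right of $L$ (see Figure~\ref{f:draw}). Then (D2) and
  (D3) hold between $x$ and $R$.

  Near the upper right corner of $B_x$, the triangle $\Delta_x$ contains
  a rectangle $W$ lying to the right of $L$. Take a drawing of $D$ with
  its probes, and shrink and translate it so that its rectangles and the
  left sides of its probes lie in $W$. Then (D1) holds between $D$ and
  $x$, and (D3) holds between $D$ and $R$. So we have a drawing of the
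  whole set.

  The probe for a tower $C$ of $D$ has its left side in $\Delta_x$ and
  lies to the right of $L$, so it is now a probe for $C\cup\{x\}$. The
  probes for the towers of $R$ are disjoint from $\Pi$, which contains
  all new rectangles and all new probes. So they are still probes, and
  all probes are pairwise disjoint.
\end{proof}

\begin{lemma}\label{l:AG}
  In a drawing of a Burling set, the boundaries of the rectangles form a
  strict set of frames, and their diagonals of positive slope form a
  strict set of segments. In both, ``is inside'' is $\prec$ and
  ``enters'' is $\adj$.
\end{lemma}

\begin{proof}
  Let $a_y$ be the frame, or the segment, given by $B_y$. We have
  $T(a_y)\subseteq B_y$ and $\Delta_y\subseteq T(a_y)\sm a_y$. Consider
  two distinct elements $y$ and $z$.
  \begin{itemize}
  \item If they are not related, then $T(a_y)$ and $T(a_z)$ are
    disjoint.
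  \item If $y\prec z$, then $a_y$ is inside $a_z$,
    $Y(a_y)\subsetneq Y(a_z)$, and $a_z$ is disjoint from $T(a_y)$.
  \item If $y\adj z$, then $Y(a_y)$ lies in the interior of $Y(a_z)$ and
    $\ell(a_z)<\ell(a_y)<r(a_z)<r(a_y)$. So neither of $a_y,a_z$ is
    inside the other. For frames, they meet exactly where the right side
    of $a_z$ crosses the top and the bottom of $a_y$. For segments,
    $a_y$ starts strictly above the line supporting $a_z$ and ends
    strictly below it, so it has the smaller slope, and the two segments
    cross at a point interior to both. In both cases $a_y$ enters $a_z$.
  \end{itemize}
  This proves (F1)--(F3), (L1)--(L3) and the last sentence of the lemma.
  It also shows that comparable elements are not adjacent.

  Among three pairwise adjacent elements, one would have the other two
  as out-neighbors, since $\adj$ is acyclic. This contradicts (A2), so
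  (S1) holds. A member contained in the territories of two intersecting
  members would be inside both, contradicting (A1), so (S2) holds. For
  (S3), let $y\prec z$ and let $w$ be adjacent to both, so that
  $w\not\prec z$. Then (A3) excludes $y\adj w$. Hence $w\adj y$, and
  (A4) gives $w\adj z$.
\end{proof}

\begin{theorem}\label{thm:plane}
  Strict frame graphs and strict line segment graphs both form the class
  of Burling graphs.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{l:GA}, \ref{l:draw} and~\ref{l:AG}, both form the class
  of abstract Burling graphs. Apply Theorem~\ref{thm:comb}.
\end{proof}

\subsection*{Strict box graphs}

Non-empty intervals $I_y$, indexed by the elements of a Burling set, are
\emph{compatible} with it if $I_z\subsetneq I_y$ whenever $y\adj z$, and
$I_y\cap I_z=\varnothing$ whenever $y\prec z$. Given a strict set of
frames and intervals compatible with it, the boxes $T(a)\times I_a$ form
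a \emph{strict set of boxes}. A \emph{strict box graph} is the
intersection graph of such a set. We see below that its edges are those
of the underlying frames, and we orient them in the same way.

\begin{lemma}\label{l:intervals}
  Every Burling set has a compatible family of bounded closed intervals.
\end{lemma}

\begin{proof}
  Split the set if it is not empty, and take by induction such families
  for $R$ and for $D$. Let $I_x$ properly contain all intervals of $R$,
  and translate the family of $D$ to the right of $I_x$.
\end{proof}

\begin{theorem}\label{thm:box}
  Strict box graphs form the class of Burling graphs.
\end{theorem}

\begin{proof}
  Consider two frames of a strict set with compatible intervals. If one
  enters the other, then their territories meet and so do their
  intervals. If one is inside the other, then their intervals are
  disjoint. Otherwise, their territories are disjoint by
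  Lemma~\ref{l:pairs}. So two boxes intersect exactly when their frames
  do. By Lemmas~\ref{l:GA} and~\ref{l:intervals}, every strict set of
  frames has compatible intervals. Hence strict box graphs are the same
  as strict frame graphs, and Theorem~\ref{thm:plane} applies.
\end{proof}

\end{document}
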